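\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\N}{{\mathbb N}}
\newcommand{\sub}{\subseteq}
\begin{document}
\begin{center}
{\Large\bf
A short proof of completeness for\\[2mm]
strict direct limits of topological groups}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Let $G$ be the direct limit of a strict direct sequence
$G_1\sub G_2\sub\cdots$ of topological groups, and assume that product
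sets are large in~$G$. Gl\"ockner proved that each $G_n$ is then
topologically embedded in~$G$, and that $G$ is complete if all $G_n$
are. We derive both assertions from one elementary observation:
two sets which are uniformly apart remain so if one of them is slightly
enlarged. We also give a short proof of the companion theorem on weak
direct products of Lie groups.
\end{abstract}
{\bf Classification:} 22A05 (primary); 22E65, 46A13, 46M40, 54E15\\[6mm]
{\Large\bf Introduction and statement of the results}\\[4mm]
The purpose of this note is to simplify the proof of the main theorem
of~\cite{Glo}, on which the completeness results of that article for
diffeomorphism groups and test function groups of non-compact manifolds
are based. Throughout, \emph{complete} means complete in the left
uniformity, and no separation axiom is imposed on topological
groups.\\[2.3mm]
Let $G_1\sub G_2\sub\cdots$ be topological groups. They form a
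\emph{direct sequence} if all inclusions $G_n\to G_{n+1}$ are continuous
homomorphisms, and a \emph{strict} direct sequence if these
homomorphisms are topological embeddings. The \emph{direct limit} is the
group $G=\bigcup_{n\in\N}G_n$, with the finest group topology for which
all inclusions $G_n\to G$ are continuous. In the terminology
of~\cite{JFA}, \emph{product sets are large} in~$G$ if every choice of
identity neighbourhoods $V_n\sub G_n$ yields an identity neighbourhood
\[
\bigcup_{n\in\N}V_1V_2\cdots V_n
\]
in~$G$. The result in question is the following.\\[4mm]
{\bf Theorem A} (Gl\"ockner \cite{Glo}).
\emph{Suppose that product sets are large in the direct limit~$G$ of a
strict direct sequence $G_1\sub G_2\sub\cdots$ of topological groups.
Then:}
\begin{itemize}
\item[(a)] \emph{$G$ induces the given topology on every $G_n$.}
\item[(b)] \emph{$G$ is complete, provided that all $G_n$ are complete.}
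\end{itemize}
{\bf Earlier proofs.}
Both parts require a product set which avoids certain prescribed sets.
In the proofs known to us, the factors are tied together by auxiliary
inclusions, and their product is estimated afterwards. For~(a), one
arranges that $G_n\cap V_{n+1}V_{n+1}\sub V_n$ and collapses
$G_1\cap V_1\cdots V_n$ by cancellation and a descending induction;
see \cite[\S3]{Glo} and also \cite[Theorem~2.8]{Gab}, which follows
Tatsuuma, Shimomura and Hirai~\cite{TSH}.
For~(b), Gl\"ockner adapts the proof for locally convex spaces in
\cite[Ch.\,II, \S4, no.\,6]{TVS}. He shows that product sets form a basis
of identity neighbourhoods, selects a doubly indexed family of factors,
makes it monotone, and estimates the diagonal product. Alternatively,
one can start from a chain of neighbourhoods with
$U_{n+1}U_{n+1}\sub U_n$, split each product into two parts, and let the
chain absorb the second part. This is done for abelian groups in
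\cite[Proposition~2.9]{Gab} and, in a related situation, in
\cite[Theorem~3.4]{Rez}.\\[3mm]
{\bf The present proof.}
We choose the factors one at a time, and ask only that the product
formed so far stays \emph{apart} from the sets to be avoided. This always
leaves room for one more factor, and nothing remains to be estimated at
the end. The same device proves (a) and~(b), without chains of
neighbourhoods, cancellation, a basis of product sets or a diagonal
sequence.\\[2.3mm]
The outer frame of~(b), in which a divergent Cauchy net is first
separated from each~$G_n$, remains that of \cite{TVS} and~\cite{Glo}.
Apartness is the negation of the usual proximity relation of the left
uniformity, and the observation we rely on, \ref{apart}\,(a), is a form
of Efremovi\v{c}'s axiom (see \cite[\S8.4]{Eng}). A step-by-step choice
of factors is familiar from direct limits of locally compact groups and
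spaces, where compactness of the partial products provides the room for
the next factor (cf.\ \cite[Theorem~2.7]{TSH} and \cite[\S5]{BaR}). Our
point is that apartness can take over this role of compactness.\\[3mm]
{\bf Weak direct products.}
The second general theorem of~\cite{Glo} is independent of Theorem~A.
We prove it in Section~\ref{secB}, where the definition of a weak direct
product is recalled.\\[4mm]
{\bf Theorem B} (Gl\"ockner \cite{Glo}).
\emph{The weak direct product of any family of complete Lie groups
modelled on locally convex spaces is complete. The same holds with
``sequentially complete'' in place of ``complete''.}\\[4mm]
Here we adapt the classical coordinatewise approach to locally convex
direct sums (cf.\ \cite[\S18.5]{Koe}). It makes the criterion
\cite[Lemma~4.1]{Glo} and the calculation of closures in the full direct
product unnecessary. None of the proofs below depends on a result
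from~\cite{Glo}.

\section{Preliminaries and notation}
Let $\N=\{1,2,\ldots\}$. In this section and the next, $K$ is a
topological group with neutral element~$e$, and subgroups of~$K$ carry
the induced topology.

\begin{numba}\label{tails}
The \emph{tails} of a net $(x_\alpha)$ in~$K$ are the sets
$\{x_\beta\colon\beta\geq\alpha\}$. Any two tails meet. The net is
\emph{left Cauchy} if for each identity neighbourhood~$U$ there is a
tail~$T$ with $T^{-1}T\sub U$, that is, with $T\sub tU$ for all $t\in T$.
The group~$K$ is \emph{complete} (resp., \emph{sequentially complete}) if
all left Cauchy nets (resp., sequences) in~$K$ converge.
\end{numba}

\begin{numba}\label{apart}
For $A,B\sub K$, we say that $A$ is \emph{apart from~$B$ in~$K$} if
\[
AU\cap B=\emptyset
\]
for some identity neighbourhood $U\sub K$. Then $A\cap B=\emptyset$, and
each subset of~$A$ is apart from~$B$ as well. Two facts will be used.
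\begin{itemize}
\item[(a)]
\emph{If $A$ is apart from~$B$, then so is $AV$, for some identity
neighbourhood $V\sub K$.} Indeed, take $V$ with $VV\sub U$.
\item[(b)]
\emph{If $A$ and $B$ lie in a subgroup~$H$, then $A$ is apart from~$B$
in~$H$ if and only if it is so in~$K$.} Indeed, $AU\cap B=\emptyset$
means that $U$ misses $A^{-1}B$, which is a subset of~$H$.
\end{itemize}
\end{numba}

\section{Separating a Cauchy net from a complete subgroup}
We need a standard fact, which appears in contrapositive form as
\cite[Lemma~2.1]{Glo}. The following proof avoids subnets.

\begin{la}\label{separate}
If a left Cauchy net in~$K$ has no limit, then each complete subgroup
$H\sub K$ is apart from some tail of the net.
\end{la}
\begin{proof}
Suppose that $H$ is apart from no tail. Given an identity neighbourhood
$U\sub K$, choose an identity neighbourhood~$V$ with $VV\sub U$ and a
tail~$T$ with $T^{-1}T\sub V$. As $HV$ meets~$T$, there are $y_U\in H$
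and $t\in T\cap y_UV$. Thus
\[
T\sub tV\sub y_UU.
\]
Since any two tails meet, $y_U^{-1}y_{U'}\in U(U')^{-1}$ for all identity
neighbourhoods $U$ and~$U'$. Hence $(y_U)_U$, directed by reverse
inclusion, is a left Cauchy net in~$H$. Let $y$ be a limit. For each
identity neighbourhood $O\sub K$, there is $U\sub O$ with $y_U\in yO$,
and then $yOO\supseteq y_UU$ contains a tail of the original net. So the
latter converges to~$y$, contrary to the hypothesis.
\end{proof}

\section{Embedding and completeness for strict direct limits}
The hypothesis on product sets enters only through the following
induction principle.

\begin{la}\label{principle}
Let product sets be large in the direct limit~$G$ of a direct sequence
$G_1\sub G_2\sub\cdots$. Suppose that certain subsets of~$G$, among them
$\{e\}$, are called \emph{good}, and that
\begin{itemize}
\item[$(*)$]
for each $n\in\N$ and each good set $P\sub G_n$, there is an identity
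neighbourhood $V\sub G_n$ such that $PV$ is good.
\end{itemize}
Then the union of all good sets is an identity neighbourhood in~$G$.
\end{la}
\begin{proof}
Starting from $\{e\}$, apply $(*)$ for $n=1,2,\ldots$ to obtain identity
neighbourhoods $V_n\sub G_n$ such that each $V_1\cdots V_n$ is good. The
union of these sets is already an identity neighbourhood.
\end{proof}

\noindent
{\bf Proof of Theorem~A.}
(a) Let $O$ be an identity neighbourhood in~$G_m$, and put
$B:=G_m\setminus O$. Call $P\sub G$ good if
\[
\mbox{$P\sub G_k$ and $P$ is apart from $B$ in $G_k$, for some $k\geq m$.}
\]
Then $\{e\}$ is good. To check $(*)$, let $P\sub G_n$ be good. By
strictness and \ref{apart}\,(b), we may take $k\geq n$. By
\ref{apart}\,(a), $PU$ is apart from~$B$ in~$G_k$ for some identity
neighbourhood $U\sub G_k$. So $V:=G_n\cap U$ is as required.

By Lemma~\ref{principle}, the union~$W$ of all good sets is an identity
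neighbourhood in~$G$. It misses~$B$, whence $G_m\cap W\sub O$. The
continuous homomorphism $G_m\to G$ is therefore a topological
embedding.\vspace{2mm}

(b) Suppose that some left Cauchy net in~$G$ has no limit. By~(a), each
$G_k$ is a complete subgroup of~$G$. By Lemma~\ref{separate}, it is apart
from some tail~$T_k$ of the net. This time, call $P\sub G$ good if
\[
\mbox{$G_kP$ is apart from $T_k$ in $G$, for all $k\in\N$.}
\]
Then $\{e\}$ is good. To check $(*)$, let $P\sub G_n$ be good. Applying
\ref{apart}\,(a) $n$ times and intersecting, we find an identity
neighbourhood $U\sub G$ such that $G_kPU$ is apart from~$T_k$ for all
$k\leq n$. Put $V:=G_n\cap U$. The indices $k>n$ impose no condition,
because $G_kPV\sub G_k$ for these. So $PV$ is good.

By Lemma~\ref{principle}, the union~$W$ of all good sets is an identity
neighbourhood in~$G$, and $G_kW\cap T_k=\emptyset$ for all~$k$. As the
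net is left Cauchy, some tail~$T$ lies in a translate~$tW$. Choose $k$
with $t\in G_k$. Then $T\sub G_kW$, so the tails $T$ and~$T_k$ are
disjoint, which is impossible.\Punkt

\begin{rem}
In the proof of~(b), it would have been enough to apply
Lemma~\ref{separate} to any complete subgroup of~$G$ containing~$G_k$.
Thus, for an arbitrary direct sequence such that product sets are large
in~$G$, the group~$G$ is complete as soon as the closure of each~$G_n$
in~$G$ is complete. The converse also holds, since completeness passes to
closed subgroups.
\end{rem}

\section{Cauchy nets in weak direct products}\label{secB}
Let $(G_j)_{j\in J}$ be a family of Lie groups, with $G_j$ modelled on
the locally convex space~$E_j$. As in~\cite{Glo}, Lie groups are
Hausdorff.

\begin{numba}\label{weak}
The \emph{weak direct product} $G=\bigoplus_{j\in J}G_j$ consists of all
$x\in\prod_{j\in J}G_j$ whose \emph{support}
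$\{j\in J\colon x(j)\not=e\}$ is finite. It is a Lie group modelled on
the locally convex direct sum $E=\bigoplus_{j\in J}E_j$, with a chart
\[
\phi\colon G\cap\prod_{j\in J}U_j\to E\cap\prod_{j\in J}\phi_j(U_j),
\quad x\mapsto(\phi_j(x(j)))_{j\in J}
\]
built from charts $\phi_j\colon U_j\to\phi_j(U_j)\sub E_j$ of~$G_j$ with
$\phi_j(e)=0$. For $x\in G$ and $I\sub J$, let $x^I\in G$ agree with~$x$
on~$I$ and equal~$e$ elsewhere. The sets
\[
Q=\Big\{v\in E\colon\sum_{j\in J}q_j(v_j)<1\Big\},
\]
for continuous seminorms $q_j$ on~$E_j$, form a basis of
$0$-neighbourhoods in~$E$. Hence the sets $\phi^{-1}(Q)$ form a basis of
identity neighbourhoods in~$G$, from which we read off:
\begin{itemize}
\item[(a)]
$G\cap\prod_{j\in J}O_j$ is an identity neighbourhood in~$G$ for all
identity neighbourhoods $O_j\sub G_j$. In particular, the projections
$G\to G_j$ are continuous.
\item[(b)]
The inclusion $\prod_{j\in I}G_j\to G$ is continuous for each finite set
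$I\sub J$.
\item[(c)]
$G$ has a basis of identity neighbourhoods~$W$ such that $x^I\in W$ for
all $x\in W$ and $I\sub J$.
\end{itemize}
\end{numba}

\noindent
{\bf Proof of Theorem~B.}
Let $(x_\alpha)$ be a left Cauchy net (resp., sequence) in~$G$. By
\ref{weak}\,(a), each $(x_\alpha(j))_\alpha$ is left Cauchy, and so it
has a limit $z(j)\in G_j$.

If $z(j)\not=e$, choose a closed identity neighbourhood $O_j\sub G_j$
with $z(j)\notin O_j$; otherwise, put $O_j:=G_j$. By \ref{weak}\,(a),
there is $s\in G$ such that $x_\alpha\in s\prod_{j\in J}O_j$ eventually.
For $j$ outside the support of~$s$, this gives $z(j)\in O_j$ and hence
$z(j)=e$. Thus $z\in G$.

Now let $W$ be as in \ref{weak}\,(c). Choose $t\in G$ such that
$x_\alpha\in tW$ eventually, and let $I$ be the union of the supports of
$t$ and~$z$. Then
\[
z^{-1}x_\alpha=(z^{-1}x_\alpha)^I\,(t^{-1}x_\alpha)^{J\setminus I}.
\]
As $I$ is finite, the first factor tends to~$e$ by \ref{weak}\,(b). The
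second factor eventually lies in~$W$, by the choice of $W$ and~$t$. So
$x_\alpha\in zWW$ eventually, and we conclude that
$x_\alpha\to z$.\Punkt

\end{document}
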